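\documentclass[a4paper,3p]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\begin{frontmatter}
\title{Perfect state transfer through a uniform wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin chains of $XX$ type with end-to-end perfect state transfer are considered under the constraint that their $\ell$ central sites form a uniform wire. The total number $n$ of sites is shown to be congruent to $0$ or $\pm1$ modulo $2^{\ell-1}$ or $2^{\ell+1}$, depending on $\ell$. For $\ell\ge20$, this condition is also proved to be sufficient, even without magnetic fields. The length of the shortest such chain is thus found exactly and is exponential in $\ell$. It is further shown that, in any chain with perfect state transfer, a given block of ten consecutive couplings occurs only $O(\log^2n)$ times. Consequences for boundary-controlled chains, periodic chains and the number of distinct couplings are given.
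\end{abstract}
\end{frontmatter}

\section{Introduction}

Spin chains can carry a qubit from one place to another without external control \cite{Bose}. For an $XX$ chain with $n$ sites, this transport is governed by the Jacobi matrix
\begin{align}
J=\begin{pmatrix}
b_1&a_1&&\\
a_1&b_2&\ddots&\\
&\ddots&\ddots&a_{n-1}\\
&&a_{n-1}&b_n
\end{pmatrix},
\end{align}
where the $a_k>0$ are the couplings and the real numbers $b_k$ are the magnetic fields. There is perfect state transfer (PST) if $e^{-iTJ}e_1=e^{i\phi}e_n$ for some $T>0$ and some real $\phi$.

Let $x_1>\dots>x_n$ be the eigenvalues of $J$ and let $R$ be the reflection $Re_k=e_{n+1-k}$. The following facts are standard \cite{dBG,Kay10,VZ}. PST occurs at time $T$ if and only if $J$ is persymmetric, $RJR=J$, and every gap $x_s-x_{s+1}$ is an odd multiple of $\pi/T$. Any $n$ distinct real numbers form the spectrum of exactly one persymmetric Jacobi matrix. For this matrix, $R$ acts on the $s$-th eigenvector as multiplication by
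\begin{align}
\epsilon_s=(-1)^{s-1},
\end{align}
and the weights of the associated orthogonal polynomials are
\begin{align}\label{weights}
w_s=\frac{\mathrm{const}}{\prod_{t\ne s}|x_s-x_t|}.
\end{align}
The spectrum $x_s=n-s$ gives the Krawtchouk chain, with $a_k^2=k(n-k)/4$.

The uniform chain has no PST for $n\ge4$ \cite{CDDEKL}, and magnetic fields do not remedy this \cite{KLY}. PST is restored by small changes made to all the couplings \cite{KS}. Since uniform wires are easier to build, much work has gone into chains in which only the two ends are engineered \cite{Wojcik,Apollaro,Zwick}. Two modified bonds at each end already give a fidelity above $0.99$ at any length \cite{Apollaro}. Kay \cite{Kay22} studied the general problem of extending a given uniform wire on both sides. He obtained exact transfer of states encoded over the extensions, and argued that the end-to-end error can be made exponentially small with extensions about as long as the wire. To our knowledge, the exact end-to-end problem has remained open. It was not known whether a long wire has any extension with PST, nor whether a bounded number of extra sites could be enough.

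We here answer both questions. Let $2\le\ell\le n$ with $\ell\equiv n\pmod2$. We say that $J$ has a central wire of length $\ell$ if its central $\ell\times\ell$ block has all its couplings equal to some $a$ and all its fields equal to some $b$. Nothing is assumed about the other entries or about $T$. Set
\begin{align}
M_\ell=\begin{cases}
2^{\ell-1}&\text{if $\ell$ is even or $\ell+1$ is a power of $2$,}\\
2^{\ell+1}&\text{otherwise.}
\end{cases}
\end{align}
The following statements will be proved.
\begin{itemize}
\item[(A)] \emph{If a chain with PST has $n$ sites and a central wire of length $\ell$, then}
\begin{align}\label{main}
n\equiv0\pmod{M_\ell}\quad\text{for $\ell$ even},\qquad n\equiv\pm1\pmod{M_\ell}\quad\text{for $\ell$ odd}.
\end{align}
\item[(B)] \emph{Conversely, if \eqref{main} holds and $n\ge2^{19}$, such a chain exists with all its fields equal to zero. The condition $n\ge2^{19}$ follows from \eqref{main} when $\ell\ge20$.}
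\item[(C)] \emph{There is an absolute constant $C$ such that, in any chain with PST and $n$ sites, a given sequence of ten numbers equals $(a_j,\dots,a_{j+9})$ for at most $C\log^2n$ values of $j$.}
\end{itemize}

Some of the tools have precedents. The trace of $RJ$ was used by Yung to bound the transfer time \cite{Yung}. Divisibility by powers of $2$ has served to exclude PST in \cite{KLY,KMPPZ,Kay19}, and equal sums of powers appear in the study of transfer between asymmetric sites \cite{CCS}. The system that we solve is of Hilbert--Kamke type, and it is known that $2$-adic conditions can force such systems to have exponentially many variables \cite{Arkhipov}.

The presence of a central wire is translated into conditions on the spectrum in section 2. Statement (A) is derived in section 3, separately for $n$ even and $n$ odd. The chains of statement (B) are constructed in section 4. In section 5, we express the couplings through Schur functions and obtain (C). Special cases are examined in section 6. Throughout, $\Z_p$ denotes the $p$-adic integers, $v$ is the $2$-adic valuation and $\Delta f(x)=f(x+1)-f(x)$.

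\section{Spectral characterization of the wire}

\subsection{The central block}
For a persymmetric $J$, consider the functional
\begin{align}\label{L}
L(f)=\tr\big(Rf(J)\big)=\sum_{s=1}^n\epsilon_sf(x_s).
\end{align}
The number $L(x^j)$ is a weighted sum over the walks with $j$ steps from a site to its mirror image, where each step stays in place or moves to a neighbour. Measure positions from the centre of the chain. A walk from $y$ to $-y$ that visits $z$ has at least $|y-z|+|z+y|\ge2|z|$ steps. This is at least $\ell+1$ if $z$ lies outside the central block of size $\ell$. Hence, on polynomials of degree at most $\ell$, the functional of $J$ coincides with that of its central block.

These values in turn determine the block. Suppose that two persymmetric Jacobi matrices of size $\ell$ have the same functional up to degree $\ell$. Let $E,E'$ be their sets of eigenvalues with $\epsilon_s=1$, and $O,O'$ those with $\epsilon_s=-1$. The multisets $E\cup O'$ and $E'\cup O$ have $\ell$ elements each and the same power sums up to degree $\ell$, so they are equal. Since $E\cap O=E'\cap O'=\emptyset$, we get $E=E'$ and $O=O'$. The two matrices have the same spectrum and therefore coincide.

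\subsection{The uniform block}
A uniform block of size $\ell$ has the eigenvalues $b+2a\cos\theta_s$, where $\theta_s=s\pi/(\ell+1)$ and $s=1,\dots,\ell$. For $0\le j\le\ell$, the sum of $(-1)^s\cos j\theta_s$ over $s$ modulo $2\ell+2$ vanishes. This gives
\begin{align}
\sum_{s=1}^{\ell}\epsilon_s\cos j\theta_s=\frac{1-(-1)^{\ell+j}}2 .
\end{align}
The $\cos j\theta$ span the polynomials of degree at most $\ell$ in $\cos\theta$. We conclude that a persymmetric $J$ has a central wire of length $\ell$ with parameters $a,b$ if and only if
\begin{align}\label{wire}
L(f)=\frac{f(\alpha)-(-1)^\ell f(\beta)}2\quad\text{for }\deg f\le\ell,\qquad \alpha=b+2a,\quad\beta=b-2a .
\end{align}

\section{The congruence on the number of sites}

Let $J$ have PST and a central wire of length $\ell$. After rescaling $J$ and adding a multiple of the identity, we may assume that the $x_s$ are nonnegative integers with $(-1)^{x_s}=\epsilon_s$. Then $L(f)$ is an integer whenever $f$ is integer-valued, and
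\begin{align}\label{count}
L\big((-1)^x\big)=n.
\end{align}
We shall compare \eqref{count} with \eqref{wire} by approximating $(-1)^x$ with polynomials in the $2$-adic sense.

\subsection{Even $n$ case}
Call a function $f:\Z_{\ge0}\to\Q\cap\Z_2$ regular if $\Delta^jf$ takes its values in $2^j\Z_2$ for every $j$. The truncated Newton series of a regular function satisfies
\begin{align}\label{newton}
f_d(x):=\sum_{j=0}^d\Delta^jf(0)\binom xj\equiv f(x)\pmod{2^{d+1}},\qquad x\in\Z_{\ge0}.
\end{align}
The function $(-1)^x$ is regular. So is $1/(1-\gamma x)$ for rational $\gamma\in2\Z_2$, because its $j$-th difference is $j!\,\gamma^j/\prod_{i=0}^j(1-\gamma(x+i))$. Products of regular functions are regular by the Leibniz rule for $\Delta$.

For $\ell$ even, \eqref{wire} gives $L(x)=2a$ and $L(x^2)=4ab$. Thus $\alpha$ and $\beta$ are rational and $\alpha-\beta$ is an even integer. There are two possibilities.

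Suppose first that $\alpha,\beta\in\Z_2$, and take $f=(-1)^x$. By continuity, \eqref{newton} holds on all of $\Z_2$. As $\alpha$ and $\beta$ have the same parity, $f_\ell(\alpha)\equiv f_\ell(\beta)$ modulo $2^{\ell+1}$. It follows that $n\equiv L(f_\ell)\equiv0$ modulo $2^\ell$.

Otherwise $v(\alpha)=v(\beta)<0$. Put $q(x)=(1-x/\alpha)(1-x/\beta)$. The function $f=(-1)^x/q(x)$ is regular, and $q$ maps $\Z$ into $\Z_2$. Therefore
\begin{align}
n=L(qf)\equiv L(qf_{\ell-2})=0\pmod{2^{\ell-1}},
\end{align}
where the last equality comes from \eqref{wire}. This proves (A) for $\ell$ even.

\subsection{Odd $n$ case}
Let $\ell=2r+1$ with $r\ge1$. Now $b=L(x)$ is an integer. Set $y=x-b$ and $w=4a^2=L(y^2)\in\Z$, and introduce the polynomials
\begin{align}\label{ci}
c_i(X)=\frac1{(2i)!}\prod_{t=0}^{i-1}(X-t^2),\qquad S_r(X)=\sum_{i=0}^r(-4)^ic_i(X).
\end{align}
The polynomial $\binom{y+i}{2i+1}$ is odd in $y$, and the even part of $\binom{y+i}{2i}$ is $c_i(y^2)$. By \eqref{wire}, for $i\le r$, the functional $L$ sends the first to $0$ and the second to $c_i(w)$. In particular,
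\begin{align}\label{integral}
c_i(w)\in\Z_2,\qquad i=1,\dots,r.
\end{align}
Newton interpolation at the nodes $0,-1,1,-2,2,\dots$ gives
\begin{align}
(-1)^y=\sum_{i\ge0}(-4)^i\left[\binom{y+i}{2i}+2\binom{y+i}{2i+1}\right],
\end{align}
a finite sum for each integer $y$. Applying $L$, we obtain
\begin{align}\label{nS}
(-1)^bn\equiv S_r(w)\pmod{4^{r+1}}.
\end{align}

We first solve \eqref{integral}. Define $g$ by $2^g\le r<2^{g+1}$ and put $G=2^{g+1}$. Let $\delta(i)$ be the sum of the binary digits of $i$, so that $v\big(\binom{2i}i\big)=\delta(i)$ and $v((2i)!)=2i-\delta(i)$. For $i\ge1$,
\begin{align}\label{ciprod}
c_i(w)=\frac{(-1)^{i-1}w}{i^2\binom{2i}i}\prod_{t=1}^{i-1}\left(1-\frac w{t^2}\right).
\end{align}
The case $i=1$ of \eqref{integral} gives $v(w)\ge1$. If $v(w)\ge2h-1$ with $1\le h\le g$, the product in \eqref{ciprod} is a unit for $i=2^h$, and \eqref{integral} gives $v(w)\ge2h+1$. By induction,
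\begin{align}\label{vw}
v(w)\ge2g+1.
\end{align}
Conversely, let $w$ be any integer satisfying \eqref{vw}. Then $v(c_i(w))=v(w)-2v(i)-\delta(i)$ for $1\le i\le G$. For $i<G$, we have $v(i)\le g$ and $\delta(i)\le g+1-v(i)$. Hence
\begin{align}\label{cG}
c_i(w)\in\Z_2\quad\text{for }i<G,\qquad v(c_G(w))\ge-2.
\end{align}

It remains to evaluate $S_r(w)$. The coefficients of the polynomial $4^ic_i(2Y)$ lie in $2^{\lceil i/2\rceil}\Z_2$. The sum $\sum_{i\ge0}(-4)^ic_i(2Y)$ is thus a power series in $Y$ whose coefficients tend to $0$ in $\Z_2$. It equals $1$ at $Y=2t^2$ for every integer $t$, since
\begin{align}\label{cos}
(-1)^y=\sum_{i\ge0}(-4)^ic_i(y^2),\qquad y\in\Z.
\end{align}
By Strassmann's theorem \cite{Cassels}, a nonzero series of this kind has finitely many zeros in $\Z_2$. The sum is therefore identically $1$, and
\begin{align}\label{tail}
S_r(w)=1-\sum_{i>r}(-4)^ic_i(w).
\end{align}
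From \eqref{ci}, $v(4^ic_i(w))=\delta(i)+\sum_{t=0}^{i-1}v(w-t^2)$. Together with \eqref{vw} and \eqref{cG}, this yields
\begin{align}\label{tailbound}
v\big(4^Gc_G(w)\big)\ge2G-2,\qquad v\big(4^ic_i(w)\big)\ge2G-2+v(w-G^2)\ge2G+2g-1\quad\text{for }i>G.
\end{align}

If $\ell+1$ is not a power of $2$, then $G\ge r+2$ and every term of the sum in \eqref{tail} is divisible by $4^{r+1}=2^{\ell+1}$. If $\ell+1$ is a power of $2$, then $G=r+1$ and every term is divisible by $4^r=2^{\ell-1}$. In view of \eqref{nS}, this proves (A) for $\ell$ odd.

One more observation will be needed when $G=r+1$ and $g\ge1$. Only the term $i=G$ of \eqref{tail} then survives modulo $4^{r+1}$. For $w=2^{2g+1}\omega$, the product in \eqref{ciprod} with $i=G$ is congruent to $1-2\omega$ modulo $4$. Hence
\begin{align}\label{onto}
S_r(2^{2g+1}\omega)\equiv1\pm4^r\omega(1-2\omega)\pmod{4^{r+1}},
\end{align}
with a sign independent of $\omega$. As $\omega$ runs over $0,1,2,3$, the number $\omega(1-2\omega)$ takes every value modulo $4$.

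\section{Construction of the chains}

\subsection{A system of equations in integers}
We now assume \eqref{main} and $n\ge2^{19}$. The Krawtchouk chain settles the cases $\ell=2,3$, so let $\ell\ge4$. Put $m=\lfloor n/2\rfloor$ and $r=\lfloor\ell/2\rfloor$. We look for a spectrum made of $\pm z_1,\dots,\pm z_m$, together with $0$ if $n$ is odd, where $z_1>\dots>z_m>0$ and
\begin{align}\label{parity}
z_s\equiv\frac{n+1}2-s\pmod2.
\end{align}
All the gaps are then odd, so the persymmetric matrix with this spectrum has PST at time $\pi$. Its fields vanish. Indeed, reversing their signs reverses the signs of the eigenvalues, and thus produces a persymmetric matrix with the same spectrum.

Let $\mathcal D$ be the set of the $r$ positive integers $\ell-1,\ell-3,\dots$, and let $\mathcal P$ be the span of the $z^j$ with $j\in\mathcal D$. For the other monomials of degree at most $\ell$, condition \eqref{wire} with $b=0$ holds by symmetry. What is left of it is
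\begin{align}\label{system}
\sum_{s=1}^m\epsilon_sf(z_s)=\tfrac12f(2a),\qquad f\in\mathcal P.
\end{align}
The right-hand side is a polynomial in the parameter
\begin{align}
\rho=2a\quad\text{for $n$ even},\qquad\rho=4a^2\quad\text{for $n$ odd}.
\end{align}
We regard \eqref{system} as $r$ equations in $z_1,\dots,z_m$, and call a solution nonsingular if the Jacobian matrix has rank $r$. By the Vandermonde determinant, this is the case as soon as $r$ of the $z_s^2$ are nonzero and distinct.

Two kinds of nonsingular solutions are at hand. Over the reals, the uniform chain with $n$ sites gives the solution $\zeta_s=\cos(s\pi/(n+1))$ for $2a=1$. Over $\Z_p$ with $p$ odd, where \eqref{parity} is no constraint, take $\rho=0$, $z_{2i-1}=z_{2i}=i$ for $i\le r$ and $z_s=0$ for $s>2r$.

\subsection{A $2$-adic solution}
We show that \eqref{parity} and \eqref{system} have a nonsingular $2$-adic solution for a suitable integer $\rho=\rho_0$. Put $t_i=i$ for $n$ odd and $t_i=i-\frac12$ for $n$ even, and define for $i\ge1$
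\begin{align}
\psi_i(z)=\binom{z+t_i-1}{2t_i-1},\qquad
\varphi_i(z)=\frac z{t_i}\psi_i(z)=\binom{z+t_i}{2t_i}+\binom{z+t_i-1}{2t_i}.
\end{align}
Both polynomials map $t_1+\Z_2$ into $\Z_2$, vanish at $t_1,\dots,t_{i-1}$ and equal $1$ at $t_i$. For $i\le r$, the $\varphi_i$ form a basis of $\mathcal P$ and the $\psi_i$ form a basis of the space of derivatives of $\mathcal P$. For $n$ odd, $\varphi_i(z)=2c_i(z^2)$.

Let $\sigma(z)=(-1)^{z-(n-1)/2}$, so that \eqref{parity} reads $\sigma(z_s)=\epsilon_s$. For $n$ even, set $\kappa(z)=1$ and $m_0=m$. For $n$ odd, let $\kappa$ be the indicator function of the odd numbers and set $m_0=\lceil m/2\rceil$. In both cases,
\begin{align}\label{expansion}
\sigma(z)\kappa(z)=(-1)^{m-1}\sum_{i\ge1}(-4)^{i-1}\varphi_i(z),\qquad z=t_1,t_2,\dots
\end{align}
For $n$ odd this is \eqref{cos}. For $n$ even it is the Chu--Vandermonde sum $2z\,{}_2F_1(\frac12+z,\frac12-z;\frac32;1)=\sin\pi z$.

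\medskip\noindent\emph{Choice of $\rho_0$.} We require that the numbers $\gamma_i=\frac12\varphi_i(2a)$ satisfy
\begin{align}\label{gamma}
\gamma_1,\dots,\gamma_r\in\Z_2,\qquad\sum_{i=1}^r(-4)^{i-1}\gamma_i\equiv(-1)^{m-1}m_0\pmod{4^r}.
\end{align}
For $n$ odd, $\gamma_i=c_i(\rho)$ and the congruence becomes $S_r(\rho)\equiv(-1)^mn$ modulo $4^{r+1}$. Since $(-1)^mn\equiv1$ modulo $4$, condition \eqref{main} says that $(-1)^mn\equiv1$ modulo $M_\ell$. If $\ell+1$ is not a power of $2$, we take $\rho_0=0$. Otherwise $\rho_0$ is supplied by \eqref{cG} and \eqref{onto}.

For $n$ even,
\begin{align}
\gamma_i=\frac{\rho}{4^{i-1}(2i-1)!}\prod_{h=1}^{i-1}\big(4\rho^2-(2h-1)^2\big).
\end{align}
Take $\rho_0=4^{r-1}(2r-1)!\,\omega$ with $\omega\in\Z$. Then $\gamma_1,\dots,\gamma_r$ are integers and
\begin{align}
\sum_{i=1}^r(-4)^{i-1}\gamma_i\equiv4^{r-1}\omega\sum_{i=1}^r\frac{(2r-1)!}{(2i-1)!}\pmod{4^r}.
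\end{align}
The last sum is odd, and $4^{r-1}$ divides $m$ by \eqref{main}. A suitable $\omega$ therefore gives \eqref{gamma}.

\medskip\noindent\emph{An approximate solution.} By \eqref{gamma}, there is $\gamma_{r+1}\in\Z_2$ with $\sum_{i=1}^{r+1}(-4)^{i-1}\gamma_i=(-1)^{m-1}m_0$. The system
\begin{align}\label{nu}
\sum_{h=1}^{r+1}\nu_h\sigma(t_h)\varphi_i(t_h)=\gamma_i,\qquad i=1,\dots,r+1,
\end{align}
is triangular with diagonal entries $\pm1$, so it has a solution $\nu_h\in\Z_2$. From \eqref{expansion}, $\sum_h\nu_h\kappa(t_h)=m_0$.

We now replace the $\nu_h$ by actual multiplicities. Let $\tau=\lfloor\log_2\ell\rfloor$. For $h\ge2$, choose the integer $\nu_h'\equiv\nu_h$ modulo $2^{r+\tau}$ with $1\le\nu_h'\le2^{r+\tau}$. Define $\nu_1'$ by $\sum_h\nu_h'\kappa(t_h)=m_0$. One has
\begin{align}\label{room}
r\,2^{r+\tau}<\max(2^{17},2^{2r-2})-1,
\end{align}
using the first entry of the maximum for $r\le9$ and the second for $r\ge10$. The right-hand side of \eqref{room} is at most $m$ for $n$ even and at most $\lfloor m/2\rfloor$ for $n$ odd. In particular, $\nu_1'\ge1$.

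Take $\nu'_h$ copies of each $t_h$. By \eqref{nu}, the sum of $\sigma f$ over these points equals $\frac12f(2a)-\mathcal E(f)$ for $f\in\mathcal P$, where
\begin{align}\label{error}
\mathcal E(f)=\sum_{h=2}^{r+1}(\nu_h-\nu_h')\big[\sigma(t_h)f(t_h)-\kappa(t_h)\sigma(t_1)f(t_1)\big].
\end{align}
Up to sign, the bracket is $f(t_h)-f(t_1)$ for $h$ odd. For $h$ even, it is $f(t_h)-f(0)$ if $n$ is odd and $f(-t_h)-f(t_1)$ if $n$ is even. In every case it is, up to sign, a sum of differences $f(z+2)-f(z)$ with $z\in t_1+\Z$.

Suppose that $f'$ maps $t_1+\Z$ into $\Z_2$. We have
\begin{align}
f(z+2)-f(z)=\sum_{j=0}^{2r-1}I_j\,\Delta^jf'(z),\qquad I_j=\int_0^2\binom xj\,dx,\qquad\sum_{j\ge0}I_j\xi^j=\frac{2\eta}{\log(1+\eta)},
\end{align}
where $\eta=2\xi+\xi^2$. Since $\log(1+2\eta)/(2\eta)\in1+\eta\Z_2[[\eta]]$, the coefficient of $\eta^i$ in $\eta/\log(1+\eta)$ has valuation at least $-i$. The coefficient of $\xi^j$ in $\eta^i$ is $\binom i{j-i}2^{2i-j}$, which vanishes unless $2i\ge j$. Thus $v(I_j)\ge1-\lfloor j/2\rfloor\ge2-r$ for $j\le2r-1$, and \eqref{error} gives
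\begin{align}\label{small}
\mathcal E(f)\in2^{\tau+2}\Z_2.
\end{align}

\medskip\noindent\emph{Removal of the error.} The properties of the $\psi_i$ provide a basis $f_1,\dots,f_r$ of $\mathcal P$ whose derivatives map $t_1+\Z$ into $\Z_2$ and satisfy $f_i'(t_h)=\delta_{ih}$ for $h\le r$. For each $h\le r$, move one copy of $t_h$ to $t_h+2^{\tau+2}u_h$ with $u_h\in\Z_2$. This does not change $\sigma$ or $\kappa$. The error disappears if
\begin{align}\label{hensel}
\sum_{h=1}^r\sigma(t_h)\big[f_i(t_h+2^{\tau+2}u_h)-f_i(t_h)\big]=\mathcal E(f_i),\qquad i=1,\dots,r.
\end{align}
The formula $\binom Xj=\pm\frac Xj\prod_{k=1}^{j-1}(1-X/k)$ shows that $\binom{2^\tau u}j\in\Z_2[u]$ for $1\le j\le\ell$. By Newton's formula, $f_i'(t_h+2^\tau u)\in\Z_2[u]$. Integrate, and note that $4^k/(k+1)\in2\Z_2$ for $k\ge1$. Equations \eqref{hensel} then take the form
\begin{align}
\sigma(t_i)u_i+2Q_i(u_1,\dots,u_r)=2^{-\tau-2}\mathcal E(f_i),\qquad Q_i\in\Z_2[u_1,\dots,u_r].
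\end{align}
By \eqref{small} and Hensel's lemma, they have a solution in $\Z_2^r$, at which their Jacobian matrix is invertible.

For $n$ even, we now have $m$ points. Replacing $z$ by $-z$ reverses $\sigma(z)$ and preserves $\sigma(z)f(z)$, so their signs can be chosen to fit \eqref{parity}. For $n$ odd, we have $\lceil m/2\rceil$ odd points and, by \eqref{room}, at most $\lfloor m/2\rfloor$ even ones. We add copies of $0$ to reach $m$ points, which can then be labelled so that \eqref{parity} holds. In both cases we have the required nonsingular solution.

\subsection{Integer solutions}
The local solutions are assembled by the circle method. Put $X_s=2z_s$ and $B=4a$, and let $\rho$ be a large positive integer. We must solve
\begin{align}\label{HK}
\sum_{s=1}^m\epsilon_sX_s^j=N_j\quad(j\in\mathcal D),\qquad X_s=4Y_s+n+1-2s,\quad Y_s\in\Z.
\end{align}
Here $N_j=B^j/2$ equals $2^{j-1}\rho^j$ for $n$ even and $2^{j-1}\rho^{j/2}$ for $n$ odd. Fix disjoint closed intervals $K_s\subset(0,1)$ with $\zeta_s$ in the interior of $K_s$. Any solution with $X_s\in BK_s$ has the required order $z_1>\dots>z_m>0$.

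Write $d=\ell-1$, $k=d(d+1)/2$, $D=\sum_{j\in\mathcal D}j$ and $e(x)=e^{2\pi ix}$. Since $m\ge\max(2^{18},2^{\ell-2}-1)$, we have $m>2k$. Implied constants below do not depend on $\rho$. We use three known results.
\begin{itemize}
\item[(i)] (Vinogradov's mean value theorem \cite{BDG,Wooley}.) The equations $\sum_{i=1}^k(X_i^j-X_i'^{\,j})=0$, $1\le j\le d$, have $O(B^{k+\varepsilon})$ integer solutions in $[1,B]$.
\item[(ii)] (Weyl's inequality \cite[Theorem 5.1]{Baker}.) For each $\eta>0$ there is $\eta'>0$ with the following property. If $P$ is large and $|\sum_{Y=1}^Pe(g_1Y+\dots+g_dY^d)|>P^{1-\eta'}$, there is a positive integer $q\le P^\eta$ such that each $qg_j$ is within $P^{\eta-j}$ of an integer.
\item[(iii)] (\cite[Theorems 7.1 and 7.3]{Vaughan}.) If $\gcd(q,h_1,\dots,h_d)=1$, then $\sum_{Y=1}^qe(\sum_jh_jY^j/q)=O(q^{1-1/d+\varepsilon})$. On a fixed bounded interval, the integral of $e(\sum_j\theta_jx^j)$ is $O((1+\sum_j|\theta_j|)^{-1/d})$.
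\end{itemize}

The number of solutions of \eqref{HK} with $X_s\in BK_s$ is
\begin{align}
\mathcal N=\int_{(\mathbb R/\Z)^r}\prod_{s=1}^mF_s(\xi)\;e\Big(-\sum_{j\in\mathcal D}\xi_jN_j\Big)d\xi,\qquad
F_s(\xi)=\sum_{X_s}e\Big(\epsilon_s\sum_{j\in\mathcal D}\xi_jX_s^j\Big),
\end{align}
where $X_s$ runs over its allowed values. The bound in (i) also holds with arbitrary integers on the right-hand sides. Summing over the $O(B^{k-D})$ possible right-hand sides in the degrees outside $\mathcal D$ gives
\begin{align}\label{mean}
\int|F_s|^{2k}d\xi=O(B^{2k-D+\varepsilon}).
\end{align}

Let $Q=B^{1/(2r+4)}$. The major arcs consist of the points $\xi_j=h_j/q+\theta_jB^{-j}$ with $q\le Q$, $\gcd(q,(h_j))=1$ and $|\theta_j|\le Q$. To apply (ii) to $F_1$, substitute $X_1=4Y+X_0$ with an integer $X_0=O(B)$. If the $g_i$ are the coefficients of the phase in $Y$, then $4^d\xi_j=\sum_{i\ge j}4^{d-i}\binom ij(-X_0)^{i-j}g_i$. Approximations to the $g_i$ as in (ii), with $\eta<1/(2r+4)$, thus place $\xi$ on a major arc. Hence $F_1=O(B^{1-\eta'})$ off the major arcs. By \eqref{mean} and H\"older's inequality, that region contributes $o(B^{m-D})$ to $\mathcal N$.

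On a major arc, splitting $Y_s$ into classes modulo $q$ gives
\begin{align}
F_s(\xi)=\frac B{4q}\sum_{Y_s=1}^qe\Big(\epsilon_s\sum_jh_jX_s^j/q\Big)\int_{K_s}e\Big(\epsilon_s\sum_j\theta_jx^j\Big)dx+O(Q^2).
\end{align}
The major arcs have total measure $O(Q^{2r+1}B^{-D})$, so the error terms contribute $o(B^{m-D})$. Any common factor of $q$ and the nonconstant coefficients of $\sum_jh_jX_s^j$, viewed as a polynomial in $Y_s$, divides $4^d$. The bounds (iii) therefore apply. As $m/d>r+1$, the sum over $q$ and $h$ and the integral over $\theta$ converge absolutely and uniformly in $\rho$. We arrive at
\begin{align}\label{asym}
\mathcal N=4^{-m}B^{m-D}\Big(\mathfrak J\prod_p\mathfrak S_p(\rho)+o(1)\Big).
\end{align}
Here $\mathfrak J$ is the density of the real solutions of $\sum_s\epsilon_sx_s^j=\frac12$, $j\in\mathcal D$, in $\prod_sK_s$. It does not depend on $\rho$, and it is positive because $\zeta$ is a nonsingular interior solution. The factor $\mathfrak S_p(\rho)$ is the limit, as $i\to\infty$, of $p^{-i(m-r)}$ times the number of solutions $Y$ of \eqref{HK} modulo $p^i$.

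By uniform convergence, there is $p_0\ge2$ such that $\prod_{p>p_0}\mathfrak S_p(\rho)\ge\frac12$ for all $\rho$. Suppose next that, for some value of $\rho$, there is a solution over $\Z_p$ at which an $r\times r$ minor of the Jacobian matrix has finite $p$-adic valuation $c$. Hensel's lemma then gives $\mathfrak S_p\ge p^{-(2c+1)(m-r)}$ for all $\rho$ congruent to that value modulo $p^{2c+1}$. This applies to $\rho_0$ for $p=2$ and to $0$ for $p$ odd.

By the Chinese remainder theorem, there are arbitrarily large positive integers $\rho$ meeting these congruences for all $p\le p_0$. For them the product in \eqref{asym} is bounded away from zero, so eventually $\mathcal N>0$. This completes the proof of (B).

\section{Blocks in arbitrary position}

\subsection{Explicit expression for the couplings}
The functional $L$ only detects the centre of the chain in low degrees, and a different argument is needed elsewhere. Let $J$ be any chain with PST, normalized so that $T=\pi$ and $x_n=0$. Since the gaps are odd,
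\begin{align}
x_s=\lambda_s+n-s,
\end{align}
where $\lambda$ is a partition with even parts.

For $I\subset\{1,\dots,n\}$, let $\Pi_I$ be the product of the $x_s-x_t$ over $s<t$ in $I$, and put $A_k(x)=\sum_{|I|=k}\Pi_I\Pi_{I^c}$. The Hankel determinants of the weights are $H_k=\sum_{|I|=k}\Pi_I^2\prod_{s\in I}w_s$, and $a_k^2=H_{k+1}H_{k-1}/H_k^2$ \cite{Chihara}. By \eqref{weights}, $H_k=\mathrm{const}^kA_k(x)/\Pi_{\{1,\dots,n\}}$, so that
\begin{align}\label{aA}
a_k^2=\frac{A_{k+1}(x)A_{k-1}(x)}{A_k(x)^2}.
\end{align}

Consider the determinant whose $s$-th row is
\begin{align}\label{row}
\big(1,x_s,\dots,x_s^{n-k-1},\ (-1)^{x_s},(-1)^{x_s}x_s,\dots,(-1)^{x_s}x_s^{k-1}\big).
\end{align}
Because $x_s+s\equiv n$ modulo $2$, all the terms of its Laplace expansion along the last $k$ columns have the same sign. It thus equals $\pm A_k(x)$, with a sign that depends only on $n$ and $k$.

Now take the Schur function $s_\lambda(y)=\det(y_j^{x_s})/\det(y_j^{n-s})$ and let $n-k$ variables tend to $1$ and the others to $-1$. The limit is the quotient of the determinants \eqref{row} for $x$ and for the Krawtchouk spectrum $x^0_s=n-s$. Hence $s_\lambda(1^{n-k},(-1)^k)=A_k(x)/A_k(x^0)$, where exponents denote repeated arguments. Formula \eqref{aA} becomes
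\begin{align}\label{schur}
a_k^2=\frac{k(n-k)}4\,\frac{\Phi(k+1)\Phi(k-1)}{\Phi(k)^2},\qquad\Phi(k)=\frac{s_\lambda(1^{n-k},(-1)^k)}{s_\lambda(1^n)}.
\end{align}

Let $c(\square)$ and $h(\square)$ denote the content and the hook length of a box. The binomial formula of Okounkov and Olshanski \cite[Theorem 5.1]{OO} and their tableau formula \cite[Theorem 11.1]{OO} read
\begin{align}\label{OO}
\frac{s_\lambda(1+y_1,\dots,1+y_n)}{s_\lambda(1^n)}=\sum_{\mu\subset\lambda}\frac{s^*_\mu(\lambda)\,s_\mu(y)}{\prod_{\square\in\mu}(n+c(\square))},\qquad
s_\mu^*(\lambda)=\sum_{\mathsf T}\prod_{\square\in\mu}\big(\lambda_{\mathsf T(\square)}-c(\square)\big),
\end{align}
where $\mathsf T$ runs over the reverse tableaux of shape $\mu$ with entries at most $n$. With the hook-content formula for $s_\mu(1^k)$, this gives
\begin{align}\label{Phi}
\Phi(k)=\sum_{\mu\subset\lambda}(-2)^{|\mu|}s_\mu^*(\lambda)\prod_{\square\in\mu}\frac{k+c(\square)}{h(\square)\,(n+c(\square))}.
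\end{align}
From now on, $\Phi$ denotes this polynomial in $k$. Note that $\Phi(0)=1$.

\subsection{An estimate independent of the spectrum}
For $t\ge0$ and a polynomial $F=\sum_ip_ik^i$ over $\Q$, put $V_t(F)=\min_i(v(p_i)+it)$. This is a valuation, and in particular it is additive on products. For $t\le2$, it is invariant under the shifts $k\mapsto k\pm4$. We shall prove that
\begin{align}\label{W}
V_{3/2}(\Phi)\ge-W,\qquad W=4\log_2^2n+C_0,
\end{align}
where $C_0\ge0$ is an absolute constant.

Consider the term of \eqref{Phi} indexed by a partition $\mu$ with $N$ boxes, $d$ of which are on the diagonal. Then $d\le\sqrt N$. The diagram is the union of $d$ hooks, and the contents along each hook are consecutive integers. At least $(N-d)/2$ contents are therefore even, and at least $(N-3d)/4$ are multiples of $4$. The parts of $\lambda$ are even, and $V_{3/2}(k+c)=\min(\frac32,v(c))$. Hence
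\begin{align}
v(s_\mu^*(\lambda))\ge\frac{N-d}2,\qquad V_{3/2}\Big(\prod_{\square}(k+c(\square))\Big)\ge\frac{N-d}2+\frac{N-3d}8.
\end{align}

In the denominator, the product of the hook lengths divides $N!$ and has valuation at most $N$. The numbers $n+c(\square)$ lie between $1$ and $n+N$. Among $j$ consecutive positive integers, remove one of largest valuation. Each of the others has a valuation at most that of its distance to the removed one, and these add up to at most $v((j-1)!)\le j-1$. Applying this to each hook, we find
\begin{align}
v\Big(\prod_\square(n+c(\square))\Big)\le N-d+d\log_2(n+N).
\end{align}
Taking the factor $(-2)^N$ into account, the term indexed by $\mu$ has $V_{3/2}$ at least
\begin{align}
\frac N8-\sqrt N\Big(\frac38+\log_2(n+N)\Big)\ge-4\log_2^2n+\Big[\frac N{16}-\sqrt N\Big(\frac38+\log_2(1+N)\Big)\Big].
\end{align}
Here we used $n+N\le n(1+N)$ and $\sqrt N\log_2n\le N/16+4\log_2^2n$. The bracket is bounded below, and \eqref{W} follows.

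\subsection{Repeated blocks}
For $4\le k\le n-4$, formula \eqref{schur} telescopes to
\begin{align}\label{U}
U_k:=\prod_{i=-3}^3a_{k+i}^{2(4-|i|)}=\Gamma(k)\frac{\Phi(k+4)\Phi(k-4)}{\Phi(k)^2},\qquad
\Gamma(k)=\prod_{i=-3}^3\left(\frac{(k+i)(n-k-i)}4\right)^{4-|i|}.
\end{align}
The polynomial $\Gamma$ has degree $32$ and vanishes at $0$. Suppose that $U_k$ takes the same value $U$, necessarily a positive rational, at $Z$ distinct multiples of $4$. These are zeros of
\begin{align}
F(k)=\Gamma(k)\Phi(k+4)\Phi(k-4)-U\Phi(k)^2,
\end{align}
which is not the zero polynomial since $F(0)=-U$. The difference $V_2-V_{3/2}$ is nonnegative on every nonzero polynomial, and equals $\frac12$ on $k-k_0$ when $4$ divides $k_0$. Therefore
\begin{align}\label{zeros}
Z\le2\big(V_2(F)-V_{3/2}(F)\big).
\end{align}

Put $\gamma=\min(V_2(\Gamma),v(U))$. If $v(U)\le V_2(\Gamma)$, then $V_2(F)\le v(F(0))=\gamma$. Otherwise the first term of $F$ has the smaller valuation, and $V_2(F)=V_2(\Gamma)+2V_2(\Phi)\le\gamma$ because $\Phi(0)=1$. On the other hand, $V_{3/2}(\Gamma)\ge V_2(\Gamma)-16$, so \eqref{W} gives $V_{3/2}(F)\ge\gamma-16-2W$. Inserting both bounds in \eqref{zeros}, we obtain
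\begin{align}\label{Z}
Z\le32+4W.
\end{align}

A block $(a_j,\dots,a_{j+9})$ contains $(a_{k-3},\dots,a_{k+3})$ for the multiple $k$ of $4$ that lies in $\{j+3,\dots,j+6\}$. The entries of the block and the class of $j$ modulo $4$ determine $U_k$. A given block hence occurs at most $4(32+4W)$ times, which proves (C).

\section{Special cases}

\subsection{Boundary-controlled chains}
Statement (A) implies $\ell\le1+\log_2(n+1)$. For $n=\ell$, it leaves only $\ell=2$ and $\ell=3$, which is the result of \cite{CDDEKL}. If the outermost bond and field at each end are free, as in \cite{Wojcik}, then $\ell=n-2$ and PST requires $n\le5$. If two bonds and two fields at each end are free, which covers the model of \cite{Apollaro}, then $\ell=n-4$ and PST requires $n\le8$.

For $\ell\ge20$, the shortest chain with PST and a central wire of length $\ell$ has exactly $M_\ell$ sites when $\ell$ is even and $M_\ell-1$ sites when $\ell$ is odd. The example treated in \cite{Kay22} is a wire of $40$ sites, extended to $124$ sites for perfect encoded transfer. For perfect end-to-end transfer with the same wire at the centre, the least possible length is $2^{39}$.

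\subsection{Periodic sections}
Suppose that $\Lambda$ consecutive couplings of a chain with PST repeat with period $p$. If $\Lambda\ge10$, their first ten occur as a block more than $(\Lambda-10)/p$ times. By (C),
\begin{align}
\Lambda<10+Cp\log^2n.
\end{align}
This holds wherever the section lies and whatever the fields are. It applies in particular to uniform sections ($p=1$) and to dimerized ones ($p=2$).

\subsection{Chains with few distinct couplings}
Suppose that the couplings of a chain with PST take only $q$ distinct values. Then $U_k$ takes at most $q^7$ values, and \eqref{Z} gives
\begin{align}
q^7\ge\frac{\lfloor n/4\rfloor-1}{32+4W}.
\end{align}
Thus $q\ge n^{1/7-o(1)}$. Arbitrarily long chains with PST cannot be built with a bounded number of coupling strengths, even if these strengths and all the fields are chosen anew for each length.

\section{Conclusion}

We have determined, for every $\ell\ge20$, all the lengths of the $XX$ chains with end-to-end PST that have a uniform wire of $\ell$ sites at their centre. Such chains exist and need no magnetic field, but they have at least $2^{\ell-1}-1$ sites. The obstruction is arithmetic and holds for every transfer time. It places no limit on high-fidelity transfer, which is why a few engineered bonds can perform very well without ever being perfect. We have also shown that no chain with PST contains a long section of short period, in any position.

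Some questions remain. The sufficiency of \eqref{main} has not been decided for the finitely many pairs with $4\le\ell\le19$ and $n<2^{19}$. The construction of section 4 gives no explicit bound on the transfer time in units of the wire coupling. Finally, the longest run of equal couplings in a chain with PST and at most $n$ sites has been located between the orders $\log n$ and $\log^2n$, and it would be of interest to close this gap.

\end{document}
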